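# Blow-Up Dynamics for the Two-Dimensional Cubic Zakharov–Kuznetsov Equation: A Short Proof Without Numerics

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the $L^2$-critical Zakharov–Kuznetsov equation $\partial_tu+\partial_{x_1}(\Delta u+u^3)=0$ on $\mathbb R^2$. For localized data near the ground state, Bozgan, Ghoul, Masmoudi and Yang determined the blow-up rate, the limiting radiation and its failure to lie in $H^{c/2}$. They also proved that this blow-up is stable and that it occurs at non-positive energy. We give a short proof of their theorem that uses no numerical input. The computer-verified virial coercivity is replaced by the absence of nonzero imaginary eigenvalues of the linearized operator, which we prove by analytic continuation along a cubic curve. The nonlinear argument rests on a Lyapunov functional at the $L^2$ level and on one mass flux identity.

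## 1. Introduction

We study real solutions of
$$\partial_tu+\partial_{x_1}(\Delta u+u^3)=0,\qquad u(0)=u_0\in H^1(\mathbb R^2),\tag{1.1}$$
a two-dimensional analogue of the critical generalized KdV equation. The flow conserves the mass and the energy,
$$M(u)=\int u^2,\qquad E(u)=\frac12\int|\nabla u|^2-\frac14\int u^4 .$$
The scaling $u\mapsto\lambda u(\lambda^3t,\lambda x)$ preserves both the equation and the mass. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q-Q^3=0$. Then $Q(x_1-t,x_2)$ is a solitary wave, and solutions with $M(u_0)<M(Q)$ are global.

Slightly above this mass, Farah, Holmer, Roudenko and Yang [FHRY] proved that negative energy forces blow-up in finite or infinite time. For data that decay on the right, finite-time blow-up and its rate were obtained by Bozgan, Ghoul, Masmoudi and Yang [BGMY] and, independently, by Chen, Lan and Yuan [CLY]. The work [BGMY] also describes the radiation.

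Both proofs adapt the method of Martel, Merle and Raphaël [MMR] for the critical gKdV equation, and both need the coercivity of a virial operator. In [BGMY] this is certified by interval arithmetic, while [CLY] uses the numerical verification of [FHRY]. Holmer and Roudenko [HR] reduced the latter to the numerical check of a few signs. The recent constructions of [Bo] rely on the coercivity from [BGMY].

Here we prove the main theorem of [BGMY] by hand, using only the classical results listed in Section 3.1.

## 2. Main Result

### 2.1. Preliminaries

Set
$$g_Q(x_2)=\int_{\mathbb R}x_2\,\partial_{x_2}Q\,dx_1,\qquad c=\frac{\int_{\mathbb R}\frac{2}{1+\xi^2}|\widehat{g_Q}|^2\,d\xi}{\int_{\mathbb R}|\widehat{g_Q}|^2\,d\xi}.$$

**Proposition 2.1.** *We have $\frac54<c<2$.*

The proof is in Appendix B. The class of data and the tube around the solitons are
$$\mathcal A_{\alpha_0}=\Big\{Q+\varepsilon_0:\ \|\varepsilon_0\|_{H^1}<\alpha_0,\ \int_{x_1>0}x_1^{21}\varepsilon_0^2<1\Big\},$$
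$$\mathcal T_{\alpha^*}=\Big\{u\in H^1:\ \inf_{\lambda>0,\ \bar x\in\mathbb R^2}\Big\|u-\frac1\lambda Q\Big(\frac{\cdot-\bar x}{\lambda}\Big)\Big\|_{L^2}<\alpha^*\Big\}.$$
We write $T$ for the maximal time of existence.

### 2.2. Main Theorem

**Theorem 2.2** ([BGMY, Theorem 2.3]). *There are universal constants $0<\alpha_0\ll\alpha^*\ll1$ such that the following holds for $u_0\in\mathcal A_{\alpha_0}$.*

*(a) If $E(u_0)\le0$ and $u_0$ is not $Q$ up to symmetries, then $T<\infty$ and $u(t)\in\mathcal T_{\alpha^*}$ on $[0,T)$.*

*(b) Suppose that $T<\infty$ and $u(t)\in\mathcal T_{\alpha^*}$ on $[0,T)$. Then there are $\ell_0>0$, $x_{2,\infty}\in\mathbb R$ and parameters $\lambda(t)$, $x(t)=(x_1(t),x_2(t))$ such that, as $t\uparrow T$,*
$$\lambda(t)\sim\ell_0(T-t)^{\frac1{3-c}},\qquad\|\nabla u(t)\|_{L^2}\sim\frac{\|\nabla Q\|_{L^2}}{\ell_0(T-t)^{\frac1{3-c}}},$$
$$x_1(t)\sim\frac{3-c}{c-1}\,\frac1{\ell_0^2(T-t)^{\frac{c-1}{3-c}}},\qquad x_2(t)\to x_{2,\infty}.$$
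*Moreover, there is $u^*\ne0$ such that*
$$u(t)-\frac1{\lambda(t)}Q\Big(\frac{\cdot-x(t)}{\lambda(t)}\Big)\longrightarrow u^*\quad\text{in }L^p\text{ for every }2\le p<\infty .$$
*It satisfies $M(u^*)=M(u_0)-M(Q)$ and $u^*\notin H^\varsigma$ for every $\varsigma\ge c/2$.*

*(c) The data satisfying the hypothesis of (b) form an open subset of $\mathcal A_{\alpha_0}$ in the relative $H^1$ topology.*

### 2.3. Comments

(1) The proof needs neither a virial coercivity check nor a numerical value of $c$. It also dispenses with the cut-off of the profile, the mixed energy functional, the hierarchy of weighted norms, the corrected modulation equations and the variational compactness argument of [BGMY]. We do not reprove two further results of [BGMY] that lie outside this theorem: the enclosure $c\approx1.66$, and the $H^1_{\rm loc}$ convergence in the soliton regime.

(2) The profile $P$, the ratio $b/\lambda^c$, and the idea of a Lyapunov inequality with source $b^4$ come from [MMR], in the two-dimensional form found in [BGMY, CLY]. The interpolation used in Step 2 of Section 5 is also from [MMR]. Time-dependent weights appear, in another form, in [Bo]. The use of Duhamel's formula and dispersion for the radiation follows [BGMY], as does the starting point of Appendix B.

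(3) Exponentially weighted spaces for KdV solitons are due to Pego and Weinstein [PW]. Building a quadratic form from a decaying semigroup is the classical device of Lyapunov and Datko [Da].

(4) Appendix A combines Agmon's vanishing argument [Ag] with the scheme of Kuchment and Vainberg [KV]: continuation along the complex Fermi curve, followed by unique continuation. We work in the coordinates of Grünrock and Herr [GH]. To our knowledge this application is new. It is specific to dimension greater than one, since for gKdV the curve consists of three points.

**Notation.** We write $(f,g)=\int fg$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and $\|f\|_{\rm loc}^2=\int f^2e^{-|y|/2}$. We use the operators
$$\Lambda=1+y\cdot\nabla,\qquad V=3Q^2,\qquad L=1-\Delta-V,\qquad A=\partial_1L,\qquad A_0=\partial_1(1-\Delta).$$
The class $\mathcal Y$ consists of the smooth functions whose derivatives of every order are $O(e^{-\theta|y|})$ for all $\theta<1$.

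### 2.4. Heuristics and Outline of the Proof

In rescaled variables the solution is close to $Q+bP$, with $\lambda_s/\lambda\approx-b$. The function $P$ does not decay as $y_1\to-\infty$, so the soliton sheds mass at a rate proportional to $b^2$. Since $b$ measures the excess mass carried by the soliton, this gives $b_s\approx-cb^2$. The mass is shed at transverse frequencies of order $1/\lambda$, which is why $u^*\notin H^{c/2}$.

To control the remainder, we use that the linearized flow decays in an exponentially weighted space, up to four explicit directions. This lets us add a nonnegative form of finite rank to a weighted $L^2$ norm so that the sum is dissipated.

Section 3 treats the linearized flow and Section 4 the modulation equations. Sections 5 and 6 contain the Lyapunov estimate and the bootstrap. The rates, the openness, the radiation and the case $E(u_0)\le0$ are treated in Sections 7–10.

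## 3. The Linearized Flow

### 3.1. Known Results

**(K1)** [LP, RV] Equation (1.1) is locally well-posed in $H^1$. On compact time intervals, solutions depend continuously on the data and are limits of smooth solutions. If $T<\infty$, then $\|\nabla u(t)\|_2\to\infty$. The group $U(t)=e^{-t\partial_1\Delta}$ satisfies $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-2/3}$.

**(K2)** [GNN, Kw, W1, W2] The function $Q$ is strictly decreasing in $|y|$, its derivatives are $O(e^{-|y|})$, and $E(Q)=0$. If $M(v)=M(Q)$ and $E(v)\le0$, then $v=\pm Q$ up to scaling and translation. The operator $L$ has essential spectrum $[1,\infty)$ and kernel $\operatorname{span}(\partial_1Q,\partial_2Q)$, and $L\ge0$ on $Q^\perp$. Also $L\Lambda Q=-2Q$ and $(Q,\Lambda Q)=0$.

**(K3)** [EN, Theorem V.3.7] Let $e^{\sigma A}$ be a $C_0$ semigroup that, for some $\sigma>0$, is at distance less than $1$ from a compact operator. Then the spectrum of $A$ in $\{\operatorname{Re}z\ge0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace, the semigroup decays exponentially.

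### 3.2. Construction of the Correction $P$

**Lemma 3.1.** *There is a smooth function $P$, even in $y_2$, such that*
$$AP=\Lambda Q,\qquad\partial_1P\in\mathcal Y,\qquad|\partial^\alpha P|\lesssim_\alpha e^{-(y_1^++|y_2|)/2}.$$
*Its limit $F(y_2)$ as $y_1\to-\infty$ solves $F-F''=-g_Q$, and*
$$(P,Q)=\tfrac14\|g_Q\|_2^2>0,\qquad\|F\|_{H^1(\mathbb R)}^2=2c\,(P,Q).\tag{3.1}$$

*Proof.* The operator $(1-\Delta)^{-1}$ preserves $\mathcal Y$. Put $P_0=-\int_{y_1}^\infty(1-\Delta)^{-1}\Lambda Q$. The function $VP_0$ is even in $y_2$, and
$$(VP_0,\partial_1Q)=(P_0,(1-\Delta)\partial_1Q)=-(\Lambda Q,Q)=0 .$$
Hence $LP_1=VP_0$ has a solution $P_1\in H^\infty$ that is even in $y_2$. Moreover $P_1=(1-\Delta)^{-1}V(P_0+P_1)\in\mathcal Y$.

Let $P=P_0+P_1$. It satisfies the stated bounds and $LP=-\int_{y_1}^\infty\Lambda Q$. Since $\int\Lambda Q\,dy_1=g_Q$, we obtain the equation for $F$, and
$$(P,Q)=-\tfrac12(LP,\Lambda Q)=-\tfrac12(LP,\partial_1LP)=\tfrac14\|g_Q\|_2^2 .$$
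Finally, $\|F\|_{H^1}^2=\frac c2\|g_Q\|_2^2$ by the definition of $c$. ∎

### 3.3. Weighted Decay and a Virial Inequality of Finite Rank

Let $\mathcal H=L^2(e^{y_1/4}dy)$. Its dual under $(\cdot,\cdot)$ is $\mathcal H^*=L^2(e^{-y_1/4}dy)$, and $A^*=-L\partial_1$. Set
$$(e_1,e_2,e_3,e_4)=(\Lambda Q,\partial_1Q,\partial_2Q,P),\qquad\mathcal K=\operatorname{span}(e_1,\dots,e_4)\subset\mathcal H .$$
For $e\in\mathcal K$, let $|e|$ be the sum of the absolute values of its coordinates. We fix $\zeta_1,\zeta_2,\zeta_3\in C_c^\infty$ and $\zeta_4=Q/(P,Q)$ such that $(e_i,\zeta_j)=\delta_{ij}$.

**Proposition 3.2.** *The operator $A$ generates a $C_0$ semigroup on $\mathcal H$, and $C_c^\infty$ is a core for $A^*$. If $\phi\in\mathcal H^*$ annihilates $\mathcal K$, then so does $e^{\sigma A^*}\phi$, and $e^{\sigma A^*}\phi\to0$ in $\mathcal H^*$ as $\sigma\to\infty$.*

The proof is in Appendix A. For $R\ge0$, define
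$$\omega(y_1)=\frac{e^{y_1/4}}{1+e^{(y_1-R)/4}},\qquad\mathcal D_0=\int(|\nabla\varepsilon|^2+\varepsilon^2)\,\omega' .$$
We have $\omega'\ge\frac1{16}e^{-|y_1|/4}$ on $\mathbb R$, and $\omega'\ge\frac1{16}e^{y_1/4}$ for $y_1\le R$.

**Lemma 3.3.** *Given $C_0,\delta>0$, there are $R\ge0$ and $\psi_1,\dots,\psi_n\in C_c^\infty$ with the following property. If $\mathcal D_0<\infty$, $(\varepsilon,\zeta_j)=0$ for $1\le j\le4$, and $e\in\mathcal K$, then*
$$C_0\|\varepsilon\|_{\rm loc}^2+2\sum_k(\varepsilon,\psi_k)\big[(\varepsilon,A^*\psi_k)+(e,\psi_k)\big]\le\delta\,(\mathcal D_0+|e|^2).$$

*Proof.* The space $H^1(e^{-|y_1|/4}dy)$ embeds compactly in $L^2(e^{-|y|/2}dy)$. So there are finitely many $\phi_j\in C_c^\infty$, independent of $R$, with
$$C_0\|\varepsilon\|_{\rm loc}^2\le\sum_j(\varepsilon,\phi_j)^2+\tfrac\delta2\mathcal D_0 .$$
Subtracting combinations of the $\zeta_i$ does not change $(\varepsilon,\phi_j)$. We may thus assume that each $\phi_j$ lies in $\mathcal Y\subset D(A^*)$ and annihilates $\mathcal K$.

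Let $\phi_j(\sigma)=e^{\sigma A^*}\phi_j$. For $v\in\mathcal H$ and $e\in\mathcal K$,
$$(v,\phi_j)^2+2\int_0^{\sigma_0}(v,\phi_j(\sigma))\big[(v,A^*\phi_j(\sigma))+(e,\phi_j(\sigma))\big]\,d\sigma=(v,\phi_j(\sigma_0))^2 .$$
Choose $\sigma_0$ large, using Proposition 3.2. The curve $\phi_j(\sigma)$ is continuous in the graph norm of $A^*$. We may therefore replace the integral by a Riemann sum, and then approximate its terms in the graph norm by $C_c^\infty$ functions. Each step changes the quadratic form in $(v,e)$ arbitrarily little in norm. This produces $\psi_k\in C_c^\infty$ with
$$\sum_j(v,\phi_j)^2+2\sum_k(v,\psi_k)\big[(v,A^*\psi_k)+(e,\psi_k)\big]\le\tfrac\delta{64}\big(\|v\|_{\mathcal H}^2+|e|^2\big).$$
Take $R$ so large that all the $\psi_k$ are supported in $\{y_1<R\}$, and apply this to $v=\varepsilon\mathbf 1_{y_1<R}$. Then $\|v\|_{\mathcal H}^2\le16\mathcal D_0$. Also $(\varepsilon,\phi_j)^2-(v,\phi_j)^2=o(1)\mathcal D_0$ as $R\to\infty$. The lemma follows. ∎

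## 4. Modulation Equations

The parameters are chosen in the following order: $R$ and the $\psi_k$ in Section 5, a large $K$ in Section 6, then $\alpha^*$ small, then $s_0$ large, and finally $\alpha_0$ small. Up to the end of Section 6, implicit constants do not depend on $\alpha^*$, $s_0$, $\alpha_0$ or the solution.

### 4.1. Derivation of the Equations

Let $u_0\in\mathcal A_{\alpha_0}$, and let $[0,t^*)$ be the maximal interval on which $u(t)\in\mathcal T_{\alpha^*}$. Put
$$W(t,y)=\lambda u(t,\lambda y+x(t))-Q(y).$$
By the implicit function theorem, there are unique $\lambda(t)>0$ and $x(t)\in\mathbb R^2$ such that $W$ is small in $L^2$ and $(W,\zeta_j)=0$ for $j=1,2,3$. Indeed, the Jacobian at $Q$ is the identity, and any two decompositions with small $W$ have nearby parameters. The parameters depend continuously on $u(t)\in L^2$. They are $C^1$ in $t$ because $u\in C^1(H^{-2})$.

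Define
$$b=(W,\zeta_4),\qquad\varepsilon=W-bP,\qquad s=s_0+\int_0^t\lambda^{-3},\qquad s^*=\lim_{t\uparrow t^*}s(t).$$
Then $(\varepsilon,\zeta_j)=0$ for $1\le j\le4$, and $\|W\|_2+|b|\lesssim\alpha^*$. The function $\varepsilon$ need not lie in $L^2$, but its $L^2$ norm on every unit square is $O(\alpha^*)$.

Sum the Gagliardo–Nirenberg inequality over unit squares and use Cauchy–Schwarz. For every weight $\theta>0$ with $|\nabla\theta|\le\theta$, this gives
$$\int\theta\varepsilon^4\lesssim(\alpha^*)^2\|\varepsilon\|_{H^1(\theta)}^2,\qquad\int\theta|\varepsilon|^3\lesssim\alpha^*\|\varepsilon\|_{L^2(\theta)}\|\varepsilon\|_{H^1(\theta)}.\tag{4.1}$$

Set $m_0=\lambda_s/\lambda+b$ and $m=(m_1,m_2)=x_s/\lambda-(1,0)$. Since $AP=\Lambda Q$, equation (1.1) becomes
$$\varepsilon_s=A\varepsilon+\mathrm{Mod}+\mathcal N,\tag{4.2}$$
where
$$\mathrm{Mod}=m_0\Lambda Q+m\cdot\nabla Q-b_sP\in\mathcal K,\qquad\mathcal N=\frac{\lambda_s}\lambda\Lambda W+m\cdot\nabla W-\partial_1(3QW^2+W^3).$$

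### 4.2. Modulation Estimates

**Lemma 4.1.** *For each $\psi\in\mathcal Y$, with constants independent of $R$,*
$$|(\mathcal N,\psi)|\lesssim_\psi b^2+\alpha^*\mathcal D_0^{1/2},\qquad|\mathrm{Mod}|\lesssim\|\varepsilon\|_{\rm loc}+b^2+\alpha^*\mathcal D_0^{1/2}\lesssim b^2+\mathcal D_0^{1/2}.$$

*Proof.* We have $\|W\|_{\rm loc}\lesssim\min(\alpha^*,|b|+\mathcal D_0^{1/2})$. Move the derivatives onto $\psi$ and use (4.1) with $\theta=e^{-|y|/2}$. This gives
$$|(\mathcal N,\psi)|\lesssim b^2+\alpha^*\big(|\mathrm{Mod}|+\mathcal D_0^{1/2}\big).$$
Pairing (4.2) with $\zeta_j$ gives $(\mathrm{Mod},\zeta_j)=-(\varepsilon,A^*\zeta_j)-(\mathcal N,\zeta_j)$. It remains to absorb the term $\alpha^*|\mathrm{Mod}|$. ∎

### 4.3. Conservation Laws and the Mass Flux

Since $(W,Q)=b(P,Q)$, conservation of mass reads
$$\|W\|_2^2=M(u_0)-M(Q)-2b(P,Q).\tag{4.3}$$
Conservation of energy reads
$$\lambda^2E(u_0)=-b(P,Q)+\tfrac12\|\nabla W\|_2^2-\int\big(\tfrac32Q^2W^2+QW^3+\tfrac14W^4\big).$$
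As $|QW^3|\le Q^2W^2+W^4$ and $\int W^4\lesssim(\alpha^*)^2\|\nabla W\|_2^2$, we deduce
$$\tfrac14\|\nabla W\|_2^2\le\lambda^2E(u_0)+b(P,Q)+C\big(b^2+\|\varepsilon\|_{\rm loc}^2\big).\tag{4.4}$$

The radiation is $\widetilde u(t,x)=\lambda^{-1}W(t,y)$, where $y=(x-x(t))/\lambda$. It solves
$$\partial_t\widetilde u+\partial_1\Delta\widetilde u=\lambda^{-4}\mathcal G(s,y),\qquad\mathcal G=-bG+\mathcal R-\partial_1(W^3).\tag{4.5}$$
Here $G=\Lambda Q+\partial_1(VP)=A_0P\in\mathcal Y$ and
$$\mathcal R=m_0\Lambda Q+m\cdot\nabla Q-\partial_1(V\varepsilon+3QW^2).$$
Lemma 4.1, (4.1) and the decay of $Q$ give
$$\|\mathcal R\|_1\lesssim b^2+\mathcal D_0^{1/2},\qquad|(\mathcal R,v)|\lesssim\big(b^2+\mathcal D_0^{1/2}\big)\|v\|_{H^1(\omega')}.\tag{4.6}$$

Let $\Pi_N$ be the Fourier projection onto $\{|\xi_2|\ge N\}$, and put $\mathcal E=|b|^3+|b|\mathcal D_0^{1/2}+\mathcal D_0$.

**Lemma 4.2 (Mass flux).** *Uniformly in $N\ge0$,*
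$$\frac d{ds}\|\Pi_N\widetilde u\|_2^2=b^2\|\Pi_{\lambda N}F\|_{H^1(\mathbb R)}^2-2\big(\partial_1(W^3),\Pi_{\lambda N}W\big)+O(\mathcal E).\tag{4.7}$$
*In particular,*
$$b_s+cb^2=O(\mathcal E).\tag{4.8}$$

*Proof.* Write $\Pi=\Pi_{\lambda N}$. By (4.5), the left side of (4.7) equals $2(\mathcal G,\Pi W)$. The projection $\Pi$ acts only in $y_2$, so it is a contraction on $H^1(\omega')$. Hence $(\mathcal R,\Pi W)$ and $b(G,\Pi\varepsilon)$ are $O(\mathcal E)$.

With $\overline P=\Pi P$, the remaining term is $-2b^2(G,\Pi P)$, where
$$-2(G,\Pi P)=-\Big[\int\big(\overline P^2+|\nabla\overline P|^2-2\overline P\,\partial_1^2\overline P\big)\,dy_2\Big]_{y_1=-\infty}^{y_1=+\infty}=\|\Pi F\|_{H^1}^2 .$$
This proves (4.7). For $N=0$ the cubic term vanishes, and (4.8) follows from (4.3) and (3.1). ∎

## 5. The Lyapunov Estimate

### 5.1. Choice of Weights

Fix a smooth function $\rho\ge\frac12$ with $\rho'>0$, such that $\rho(z)=(1+z)^{20}$ for $z\ge0$ and $\rho'(z)=e^z$ near $-\infty$. We use the two weights
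$$w_0=\omega(y_1),\qquad w_1=\omega(y_1)\,\rho(y_1/s).$$
Primes on $w_i$ denote derivatives in $y_1$. Direct computation gives
$$|\omega''|\le\tfrac14\omega',\qquad|\omega'''|\le\tfrac1{16}\omega',\qquad\omega^2/\omega'=4e^{y_1/4}.$$
So for $s_0$ large, both weights satisfy, uniformly in $R$ and $s\ge s_0$,
$$\tfrac12\omega'\le w'\lesssim w,\qquad|w''|\le w',\qquad|w'''|\le\tfrac18w',\tag{5.1}$$
$$\frac w{w'}\lesssim1+e^{y_1/4},\qquad w+\frac{w^2}{w'}\lesssim\langle y_1\rangle^{20}e^{y_1/4}.\tag{5.2}$$

### 5.2. The Functional

For $i=0,1$, define
$$\mathcal F_i=\int w_i\varepsilon^2+\sum_k(\varepsilon,\psi_k)^2,\qquad\mathcal D_i=\int w_i'\,(|\nabla\varepsilon|^2+\varepsilon^2).$$
Clearly $\|\varepsilon\|_{\rm loc}^2\lesssim\mathcal F_0\lesssim\mathcal F_1$.

**Proposition 5.1.** *For suitable $R$ and $\psi_k$, we have on $[s_0,s^*)$*
$$(\mathcal F_0)_s+\tfrac12\mathcal D_0\le Cb^4 .\tag{5.3}$$
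*Whenever $b\le\frac5{6s}$, we also have*
$$(\mathcal F_1)_s+\frac{10}{3s}\mathcal F_1\le C(b^4+\mathcal F_1^2).\tag{5.4}$$

*Proof.* The identities below are justified as in [Ka]. For a bounded weight, their integrated form involves only $H^1$ norms, so it passes from smooth solutions to $H^1$ solutions. Bounded truncations of $(x_1^+)^{21}$ and Gronwall's lemma then show that $\int(x_1^+)^{21}u^2$ is locally bounded in time and $\int(x_1^+)^{20}|\nabla u|^2$ is locally integrable. This allows the weight $w_1$. We drop the index $i$.

**Step 1: Linear terms.** Integration by parts, (5.1) and (5.2) give
$$2(A\varepsilon,w\varepsilon)=-\int w'\big(3(\partial_1\varepsilon)^2+(\partial_2\varepsilon)^2+\varepsilon^2\big)+\int(w'''+Vw'-w\,\partial_1V)\,\varepsilon^2\le-\tfrac78\mathcal D+C\|\varepsilon\|_{\rm loc}^2 .$$
By (5.2), we also have $|(\mathrm{Mod},w\varepsilon)|\lesssim|\mathrm{Mod}|\,\mathcal D^{1/2}$. Lemma 4.1 then yields
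$$2(A\varepsilon+\mathrm{Mod},w\varepsilon)\le-\tfrac{13}{16}\mathcal D+C_0\|\varepsilon\|_{\rm loc}^2+C(b^4+\alpha^*\mathcal D),$$
with $C_0$ independent of $R$.

Apply Lemma 3.3 with this $C_0$ and $e=\mathrm{Mod}$. Take $\delta$ so small that $\delta(\mathcal D_0+|\mathrm{Mod}|^2)\le\frac1{16}\mathcal D+b^4$. This fixes $R$ and the $\psi_k$. The total contribution of $A\varepsilon+\mathrm{Mod}$ to $\mathcal F_s$ is then at most
$$-\tfrac34\mathcal D+C(b^4+\alpha^*\mathcal D).$$

**Step 2: The term $\mathcal N$.** We call an error admissible if it is $O\big(b^4+b^2\mathcal D^{1/2}+(\alpha^*)^{1/2}\mathcal D\big)$. By Lemma 4.1, the terms $(\varepsilon,\psi_k)(\mathcal N,\psi_k)$ are admissible. By (5.2) and Lemma 4.1, so is $b\big(\frac{\lambda_s}\lambda\Lambda P+m\cdot\nabla P,w\varepsilon\big)$.

Next, write
$$3QW^2+W^3=b^2f_0+bf_1\varepsilon+f_2\varepsilon^2+\varepsilon^3,\qquad|f_j|+|\partial_1f_j|\lesssim e^{-(y_1^++|y_2|)/2}.$$
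The term $b^2(\partial_1f_0,w\varepsilon)$ is admissible. For the other terms, use
$$\big(\partial_1(f\varepsilon^k),w\varepsilon\big)=\frac1{k+1}\int(w\,\partial_1f-kfw')\,\varepsilon^{k+1}.$$
By (5.2), they are bounded by $C\int w'(|b|\varepsilon^2+|\varepsilon|^3+\varepsilon^4)$. This is $O(\alpha^*\mathcal D)$ by (4.1).

There remains
$$2\Big(\frac{\lambda_s}\lambda\Lambda\varepsilon+m\cdot\nabla\varepsilon,w\varepsilon\Big)=-\int\Big(\frac{\lambda_s}\lambda y_1+m_1\Big)w'\varepsilon^2 .$$
Let $\theta=\omega'$ if $i=0$, and $\theta=\omega'\rho(y_1/s)$ if $i=1$. This weight decays exponentially at both ends, so $\int\langle y_1\rangle^4\theta\varepsilon^2\lesssim(\alpha^*)^2$. Hölder's inequality gives
$$\int\langle y_1\rangle\theta\varepsilon^2\lesssim\min\big((\alpha^*)^{1/2}\mathcal D^{3/4},\ \alpha^*\mathcal D^{1/2}\big).$$
Multiply the first bound by $|b|$ and the second by $|\mathrm{Mod}|$. This shows that the part $\theta$ of $w'$ contributes an admissible error. For $i=0$ nothing else remains, and (5.3) follows.

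**Step 3: The region ahead of the soliton.** Let $i=1$ and $z=y_1/s$. We still have the terms $\partial_sw_1=-\omega z\rho'/s$ and $w_1'-\theta=\omega\rho'/s$. Since $\langle z\rangle\rho'\lesssim\rho$, we obtain
$$(\mathcal F_1)_s+\tfrac12\mathcal D_1\le Cb^4+C|\mathrm{Mod}|\,\mathcal F_1-\frac{1-sb}s\int\omega\,z\rho'(z)\,\varepsilon^2 .$$
For $z\ge0$, the hypothesis $1-sb\ge\frac16$ gives
$$\frac{1-sb}s\,\omega z\rho'+\frac16w_1'\ge\frac{\omega(1+z)\rho'}{6s}=\frac{10}{3s}w_1 .$$
For $z<0$, both $\frac{1-sb}s\omega z\rho'$ and $w_1/s$ are $O\big((s^{-1}+\alpha^*)w_1'\big)$. Also $s^{-1}\sum(\varepsilon,\psi_k)^2\lesssim s^{-1}\mathcal D_1$. Finally, Lemma 4.1 gives
$$C|\mathrm{Mod}|\,\mathcal F_1\le\tfrac16\mathcal D_1+C'(b^4+\mathcal F_1^2).$$
Combining these bounds proves (5.4). ∎

## 6. Closing the Bootstrap

Put $B=b+K\mathcal F_0$. Since $c>\frac54$, estimates (4.8) and (5.3) give, for $K$ large and then $\alpha^*$ small,
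$$B_s\le-\tfrac54b^2 .\tag{6.1}$$
If $E(u_0)\le0$, then (4.4) implies $b\ge-C\mathcal F_0$. Enlarging $K$, we may therefore assume that
$$E(u_0)\le0\ \Longrightarrow\ B\ge0\ \text{ on }[s_0,s^*).\tag{6.2}$$

At $t=0$ we have $|\lambda-1|+|x|+|b|\lesssim\alpha_0$. By Hölder's inequality, $\int(1+(x_1^+)^{20})\varepsilon_0^2\lesssim\alpha_0^{2/21}$. Hence, for $\alpha_0$ small,
$$\mathcal F_1(s_0)\le s_0^{-3},\qquad B(s_0)<\frac5{6s_0}.$$

**Lemma 6.1.** *Suppose that $B(s_1)\ge0$. Then, for $s_0\le s\le s_1$,*
$$-Cs^{-3}\le b\le\frac5{6s},\qquad\mathcal F_0+\int_s^{s_1}\mathcal D_0\lesssim s^{-3},\qquad\int_s^{s_1}|\mathrm{Mod}|\lesssim s^{-1},\qquad\int_s^{s_1}\mathcal E\lesssim s^{-2},\tag{6.3}$$
*and*
$$\int_s^{s_1}\Big|\Big(\frac b{\lambda^c}\Big)_s\Big|\le\frac{C_1}{s^2\lambda^c(s)}.\tag{6.4}$$

*Proof.* By (6.1), $B\ge0$ on $[s_0,s_1]$. Thus $-K\mathcal F_0\le b\le B$ there. Consider the largest initial interval on which $B\le\frac5{6s}$ and $\mathcal F_1\le s^{-2}$.

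On this interval, (5.4) gives $(s^{10/3}\mathcal F_1)_s\lesssim s^{-2/3}$. Hence $\mathcal F_1\lesssim s^{-3}$, which improves the second bound for $s_0$ large.

Suppose that $B$ reaches $\frac5{6s}$ for a first time. Near that time $b=\frac5{6s}(1+O(s^{-1}))$. Since $\frac54\cdot\frac56>1$, (6.1) gives $B_s<-\frac5{6s^2}$ there, so $B-\frac5{6s}$ is decreasing. This is a contradiction, and both bounds hold on all of $[s_0,s_1]$.

Integrating (5.3) gives the bound on $\int\mathcal D_0$. The remaining bounds in (6.3) follow from Lemma 4.1 and Cauchy–Schwarz on dyadic intervals.

Next, (4.8) gives
$$(b/\lambda^c)_s=\lambda^{-c}(b_s+cb^2-cbm_0)=O(\lambda^{-c}\mathcal E).$$
Since $\lambda_s/\lambda=m_0-b$, (6.3) gives $\lambda(s)/\lambda(\sigma)\lesssim(\sigma/s)^{5/6}$ for $s\le\sigma\le s_1$. As $5c/6<2$, a dyadic summation proves (6.4). ∎

## 7. Rigidity Near the Soliton

**Theorem 7.1.** *Exactly one of the following holds.*

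**(Exit)** *$B$ takes a negative value, and $t^*<T$.*

**(Soliton)** *$B\ge0$, $t^*=T=s^*=\infty$, $|b|\lesssim s^{-2}$, and $\lambda\to\lambda_\infty>0$.*

**(Blow-up)** *$B\ge0$, $t^*=T<\infty$, $s^*=\infty$, and $b/\lambda^c\to c_0>0$. Moreover,*
$$b\sim\frac1{cs},\qquad\lambda\sim(cc_0s)^{-1/c},\qquad\|\nabla W\|_2^2\lesssim s^{-1},\tag{7.1}$$
*and the asymptotics of $\lambda$, $x$ and $\|\nabla u\|_2$ in Theorem 2.2(b) hold.*

Constants describing a given solution may now depend on it, except for the universal constant $C_1$ in (6.4).

*Proof.* **Step 1: If $s^*<\infty$, then $t^*<T$.** By (5.3), $\mathcal F_0$ and $\int\mathcal D_0$ are bounded. By Lemma 4.1, $\log\lambda$ is bounded, so $t^*<\infty$. By (4.4), $\|\nabla u\|_2$ is bounded on $[0,t^*)$. Thus $t^*<T$ by (K1).

**Step 2: Exit.** Suppose that $B(s_1)<0$. From then on $b\le B<0$, so $B_s\le-\frac54B^2$. This forces $s^*<\infty$, and Step 1 applies.

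**Step 3: Trapping.** Suppose that $B\ge0$ on $[s_0,s^*)$. By (4.3) and (6.3),
$$\|W\|_2^2\le C(\alpha_0+s_0^{-3})\le(\alpha^*/2)^2 .$$
The solution therefore never reaches the boundary of the tube. So $t^*=T$, and $s^*=\infty$ by Step 1. By (6.4), $b/\lambda^c$ has a limit $c_0$, and
$$|b-c_0\lambda^c|\le C_1s^{-2}.\tag{7.2}$$

If $c_0\le0$, then (7.2) and the lower bound on $b$ in (6.3) give $|b|\lesssim s^{-2}$. Hence $\lambda_s/\lambda$ is integrable, $\lambda\to\lambda_\infty>0$, and $T=\infty$.

**Step 4: Blow-up.** Let $c_0>0$. The function $r=\lambda_s/\lambda+c_0\lambda^c$ is integrable by (6.3) and (7.2). Put $\mu=\lambda\exp\int_s^\infty r$. Then $\mu/\lambda\to1$ and
$$(\mu^{-c})_s=cc_0(\lambda/\mu)^c\to cc_0 .$$
This gives the first two relations in (7.1). The third follows from (4.4), since $c<2$. In particular $\lambda\|\nabla u\|_2\to\|\nabla Q\|_2$.

Next,
$$T-t=\int_s^\infty\lambda^3\sim\frac c{3-c}\,s\lambda^3\sim\frac{\lambda^{3-c}}{(3-c)c_0}.$$
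So $T<\infty$ and $\lambda\sim\ell_0(T-t)^{1/(3-c)}$, where $\ell_0^{3-c}=(3-c)c_0$.

Finally, $x_s=\lambda(1,0)+\lambda m$, and $\lambda m$ is integrable. Hence $x_2$ converges, and
$$x_1\sim\frac c{c-1}\,s\lambda\sim\frac{\lambda^{1-c}}{(c-1)c_0}.$$
This is the stated law for $x_1$. ∎

The hypothesis of Theorem 2.2(b) is thus equivalent to the blow-up case of Theorem 7.1.

## 8. Openness of the Blow-Up Regime

Let $u_0$ be in the blow-up case. Since $sb\to1/c>\frac12$, there is a time $t_1<T$ at which, with $s_1=s(t_1)$,
$$s_1b(s_1)>\tfrac14,\qquad s_1>8C_1 .$$
Consider a datum in $\mathcal A_{\alpha_0}$ that is close to $u_0$ in $H^1$. By (K1), its solution stays in the open tube on $[0,t_1]$, and it satisfies the same two inequalities at $t_1$.

For this solution, as long as $B\ge0$, (6.4) gives for $s\ge s_1$
$$\frac{b(s)}{\lambda^c(s)}\ge\frac{b(s_1)-C_1s_1^{-2}}{\lambda^c(s_1)}\ge\frac1{8s_1\lambda^c(s_1)}>0 .$$
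Since $B\ge b$, the function $B$ never vanishes after $s_1$. So the solution does not exit, and $c_0>0$. This proves Theorem 2.2(c). ∎

## 9. Asymptotic Radiation

### 9.1. Convergence in $L^2$

**Lemma 9.1.** *Suppose that $B\ge0$ on $[s_0,\infty)$ and $\|\nabla W\|_2^2\lesssim s^{-1}$. Then $U(-t)\widetilde u(t)$ converges in $L^2$ as $t\uparrow T$.*

*Proof.* Let $f=\lambda^{-4}\mathcal G$ be the source in (4.5). We have $\|\partial_1(W^3)\|_1\lesssim\|W\|_2\|\nabla W\|_2^2$. With (4.6), this gives $\|\mathcal G\|_1\lesssim s^{-1}+\mathcal D_0^{1/2}$. By (6.3),
$$\int_0^T\|f\|_1^{3/2}\,dt=\int_{s_0}^\infty\|\mathcal G\|_1^{3/2}\,ds<\infty .$$
For any time interval $I$, (K1) and the Hardy–Littlewood–Sobolev inequality give
$$\Big\|\int_IU(-t)f\,dt\Big\|_2^2\lesssim\iint_{I\times I}\frac{\|f(t)\|_1\|f(t')\|_1}{|t-t'|^{2/3}}\,dt\,dt'\lesssim\|f\|_{L^{3/2}(I;L^1)}^2 .$$
The lemma follows from Duhamel's formula. ∎

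In the rest of this section we are in the blow-up case. Since $T<\infty$, the lemma shows that $\widetilde u(t)\to u^*$ in $L^2$. By (4.3), $M(u^*)=M(u_0)-M(Q)$. Applying (4.3) at a time when $b>0$ shows that this quantity is positive.

### 9.2. Convergence in $L^p$

Fix $t_1$ close to $T$, and write
$$\widetilde u(t)=U(t-t_1)\widetilde u(t_1)+D(t),\qquad D(t)=\int_{t_1}^tU(t-t')f(t')\,dt' .$$
The first term converges in $H^1$, hence in $L^p$ for $2\le p<\infty$. The second converges in $L^2$. It therefore suffices to bound $\|D(t)\|_\infty$ uniformly for $t_1\le t<T$. This norm is locally bounded, because $f\in L^\infty_{\rm loc}(L^1)$.

We treat the three terms of $\mathcal G$ in turn. For the first two, we split the range of integration into blocks
$$J=[\sigma,2\sigma]\cap[s(t_1),s(t)],\qquad\sigma\text{ dyadic}.$$
On $J$, the scale $\lambda$ is comparable to $\lambda_\sigma=\sigma^{-1/c}$.

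**Step 1: The term $-bG$.** Its contribution $I_J$ satisfies
$$|\widehat{I_J}(\xi)|=\Big|\int_Je^{-i\Phi}\,\lambda b\,\widehat G(\lambda\xi)\,ds\Big|,\qquad\Phi=t(s)\,\xi_1|\xi|^2+x(s)\cdot\xi .$$
Directly, $|\widehat{I_J}|\lesssim\lambda_\sigma\langle\lambda_\sigma\xi\rangle^{-3}$. On the other hand, $\Phi_s=\lambda\xi_1(1+|\lambda\xi|^2)+\lambda m\cdot\xi$, so that
$$\lambda\xi_1(1+|\lambda\xi|^2)\,e^{-i\Phi}=(i\partial_s-\lambda m\cdot\xi)\,e^{-i\Phi}.$$
The function $\widehat G/(1+|\cdot|^2)$ is Schwartz. One integration by parts and (6.3) give
$$|\widehat{I_J}|\lesssim\frac{\langle\lambda_\sigma\xi\rangle^{-3}}{|\xi_1|}\Big(\sup_J|b|+\int_J\big(b^2+|\mathrm{Mod}|\big)\Big)\lesssim\frac{\langle\lambda_\sigma\xi\rangle^{-3}}{\sigma|\xi_1|}.$$
Taking the smaller of the two bounds, we find
$$\|I_J\|_\infty\lesssim\|\widehat{I_J}\|_1\lesssim\sigma^{1/c-1}\log\sigma .$$
This is summable over dyadic $\sigma$.

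**Step 2: The term $\mathcal R$.** We have $\mathcal D_0\lesssim\|\nabla W\|_2^2+b^2+\mathcal F_0\lesssim s^{-1}$. With (6.3), this gives $\int_J\mathcal D_0^2\lesssim\sigma^{-4}$. By (4.6), $\|\mathcal R\|_{L^4(J;L^1)}\lesssim\sigma^{-1}$.

Let $s_J$ be the right endpoint of $J$. For $s\in J$ we have $t-t(s)\gtrsim\lambda_\sigma^3(s_J-s)$. By (K1) and Hölder's inequality, the contribution of $J$ is at most
$$C\lambda_\sigma^{-1}\int_J(s_J-s)^{-2/3}\|\mathcal R\|_1\,ds\lesssim\sigma^{1/c+1/12-1}.$$
This is summable, since $1/c<\frac45<\frac{11}{12}$.

**Step 3: The cubic term.** By (7.1),
$$\|\nabla\widetilde u\|_2\lesssim\lambda^{c/2-1}\lesssim(T-t)^{-\gamma},\qquad\gamma=\frac{2-c}{2(3-c)}<\frac13 .$$
Moreover $\|\partial_1(\widetilde u^3)\|_1\le3\|\widetilde u\|_4^2\|\nabla\widetilde u\|_2$. Since $\|D\|_2\le2\sup\|\widetilde u\|_2\lesssim1$, we have $\|\widetilde u\|_4^2\le C(t_1)+C\|D\|_\infty$. By (K1), the cubic term contributes at most
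$$C(T-t_1)^{1/3-\gamma}\Big(C(t_1)+\sup_{[t_1,t]}\|D\|_\infty\Big).$$
For $t_1$ close to $T$, the last term is absorbed. Thus $D$ is bounded in $L^\infty$, and $\widetilde u(t)\to u^*$ in $L^p$ for all $2\le p<\infty$.

### 9.3. The Sobolev Obstruction

Let $s_2=s(t_2)$ be large, and put $N=1/\lambda(s_2)$. Then $s_2^{-1}$ is comparable to $N^{-c}$, and $\lambda N\le2$ on $[s_2,\infty)$. The function $F$ is nonzero and decays exponentially, so $\widehat F$ is analytic and $\Pi_2F\ne0$.

Integrate (4.7) over $[s_2,\infty)$, using (6.3) and (7.1). For some $\kappa>0$ independent of $N$, we obtain
$$\|\Pi_Nu^*\|_2^2\ge\kappa N^{-c}-CN^{-2c}-2\int_{t_2}^T\big|\big(\partial_1(\widetilde u^3),\Pi_N\widetilde u\big)\big|\,dt .$$

Since $c<2$, we can choose $q>2$ with $1+2/q>c$. Define $p<\infty$ by $2/p+1/q=1/2$. By the Gagliardo–Nirenberg inequality,
$$\|\Pi_N\widetilde u\|_q\lesssim\|\Pi_N\widetilde u\|_2^{2/q}\|\nabla\widetilde u\|_2^{1-2/q}\le N^{-2/q}\|\nabla\widetilde u\|_2 .$$
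By Section 9.2, $\|\widetilde u\|_p$ is bounded. Hence the last integral is at most
$$CN^{-2/q}\int_{t_2}^T\|\nabla\widetilde u\|_2^2\,dt\lesssim N^{-2/q}\int_{s_2}^\infty\frac\lambda s\,ds\lesssim N^{-1-2/q}=o(N^{-c}).$$

Thus $\|\Pi_Nu^*\|_2^2\ge\frac\kappa2N^{-c}$ for all large $N$. If $u^*$ belonged to $H^{c/2}$, this norm squared would be $o(N^{-c})$. The proof of Theorem 2.2(b) is complete. ∎

## 10. Blow-Up at Non-Positive Energy

Let $E(u_0)\le0$. By (6.2), the exit case does not occur. Suppose that we are in the soliton case. Then (4.4) and (6.3) give $\|\nabla W\|_2^2\lesssim s^{-2}$.

By Lemma 9.1, $U(-t)\widetilde u(t)$ converges in $L^2$. Its gradient has norm $\lambda^{-1}\|\nabla W\|_2$, which tends to zero, so the limit is $0$. Hence $\|W\|_2\to0$, and (4.3) gives $M(u_0)=M(Q)$. By (K2), $u_0$ is $Q$ up to symmetries.

Every other datum with $E(u_0)\le0$ is therefore in the blow-up case. This proves Theorem 2.2(a). ∎

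## Appendix A. The Spectrum of the Linearized Operator

We prove Proposition 3.2, working with complex-valued functions.

### A.1. Reduction to Eigenvalues

After conjugation by $e^{y_1/8}$, the operator $A_0$ is a Fourier multiplier whose symbol has real part
$$-\tfrac18\big(\tfrac{63}{64}+3\xi_1^2+\xi_2^2\big).$$
Hence $e^{\sigma A_0}$ decays exponentially on $\mathcal H$ and smooths like the heat semigroup.

The perturbation $A-A_0=-\partial_1(V\,\cdot)$ is dissipative up to a constant, and has $A_0$-bound zero. The same is true for the formal adjoints on $\mathcal H^*$. By the perturbation theorem for dissipative operators [EN, Theorem III.2.7], $A$ generates a $C_0$ semigroup, $D(A)=D(A_0)$ and $D(A^*)=D(A_0^*)$. In particular, $C_c^\infty$ is a core for $A^*$.

In the identity
$$e^{\sigma A}-e^{\sigma A_0}=-\int_0^\sigma e^{(\sigma-r)A}\,\partial_1Ve^{rA_0}\,dr,$$
the operator $\partial_1Ve^{rA_0}$ is compact for $r>0$, with norm $O(r^{-1/2})$. The difference is therefore compact, and (K3) applies.

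Since $A\mathcal K\subset\mathcal K$, Proposition 3.2 now follows by duality from two facts:

- the generalized kernel of $A$ is $\mathcal K$;
- $A$ has no eigenvalue $z\ne0$ with $\operatorname{Re}z\ge0$.

Let $Av=zv$ with $\operatorname{Re}z\ge0$, and put $f=Vv$. Then
$$v=-(z-A_0)^{-1}\partial_1f=-\int_0^\infty e^{-z\sigma}e^{\sigma A_0}\partial_1f\,d\sigma .\tag{A.1}$$
The operator $(z-A_0)^{-1}\partial_1$ gains one derivative on $\mathcal H$. Hence $e^{y_1/8}v\in H^\infty$, and $e^{15|y|/8}\partial^\alpha f\in L^2$ for all $\alpha$. In particular, $\widehat f$ is holomorphic for $|\operatorname{Im}\xi|<\frac{15}8$.

### A.2. The Generalized Kernel

If $Av=0$, then $Lv=0$, because $\partial_1$ is injective on $\mathcal H$. So $v=(1-\Delta)^{-1}f\in H^2$, and $v\in\operatorname{span}(\partial_1Q,\partial_2Q)$.

Suppose now that $Av=\sum a_je_j\in\mathcal K$. The functions $Q$ and $\zeta=\int_{-\infty}^{y_1}\partial_2Q$ lie in $\ker A^*$. Pairing with $Q$ gives $a_4=0$. The function $\zeta$ is odd in $y_2$, and
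$$(\partial_2Q,\zeta)=\tfrac12\int\Big(\int\partial_2Q\,dy_1\Big)^2dy_2>0 .$$
So pairing with $\zeta$ gives $a_3=0$. Then $v-a_1P+\frac12a_2\Lambda Q\in\ker A$, and $v\in\mathcal K$. Since $A^3\mathcal K=0$, the generalized kernel is $\mathcal K$.

### A.3. Eigenvalues with Positive Real Part

If $\operatorname{Re}z>0$, the integral (A.1) also converges in the unweighted Sobolev spaces, so $v\in H^\infty$. Pairing $zv=\partial_1Lv$ with $Q$ gives $(v,Q)=0$. Pairing it with $L\bar v$ and taking real parts gives $(Lv,\bar v)=0$.

Since $L\ge0$ on $Q^\perp$, it follows that $Lv\in\mathbb CQ$. Then $zv\in\mathbb C\,\partial_1Q$, so $Lv=0$, and hence $v=0$.

### A.4. Nonzero Imaginary Eigenvalues

Let $z=i\tau$. By conjugation we may assume that $\tau>0$. The symbol of $A_0$ is $ip$, where $p(\xi)=\xi_1(1+\xi_1^2+\xi_2^2)$.

**Step 1: $\widehat f$ vanishes on the real curve $p=\tau$.** For $\delta>0$, define $v_\delta\in L^2\cap\mathcal H$ by (A.1) with $z=\delta+i\tau$. Then $v_\delta\to v$ in $\mathcal H$. So $(v_\delta,\bar f)$ tends to the real number $\int V|v|^2$. Taking imaginary parts and using Plancherel's theorem,
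$$\int_{\mathbb R^2}\frac{\delta\,\xi_1|\widehat f|^2}{\delta^2+(p-\tau)^2}\,d\xi\longrightarrow0\qquad\text{as }\delta\downarrow0 .$$
On $\{\xi_1<0\}$ we have $|p-\tau|\ge\tau+|\xi_1|$, so this region contributes $O(\delta)$. On $\{\xi_1>0\}$ the integrand is nonnegative, and $\partial_{\xi_1}p>0$. By Fatou's lemma, the integral of $\xi_1|\widehat f|^2/\partial_{\xi_1}p$ along the curve is zero. Thus $\widehat f=0$ there.

**Step 2: Continuation to the complex roots.** Put
$$\xi=\tfrac k2(1,\sqrt3)+\tfrac l2(1,-\sqrt3),\qquad X=\tfrac12(y_1+\sqrt3y_2),\qquad Y=\tfrac12(y_1-\sqrt3y_2).$$
With $q(k)=k^3+k$, we have
$$y\cdot\xi=kX+lY,\qquad2p=q(k)+q(l),\qquad|\operatorname{Im}\xi|\le|\operatorname{Im}k|+|\operatorname{Im}l|,\qquad V\lesssim e^{-|X|-|Y|}.$$
For real $l$, the equation $q(k)+q(l)=2\tau$ has one real root $k_0(l)$, which is decreasing in $l$. Its other two roots are
$$k_\pm(l)=-\tfrac12k_0\pm i\sqrt{1+\tfrac34k_0^2}.$$
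Let $l_0$ be the real solution of $q(l_0)=2\tau$. Then $k_0(l_0)=0$ and $k_+(l_0)=i$. We claim that
$$\widehat f(k_+(l),l)=0\qquad\text{for real }l\text{ near }l_0 .\tag{A.2}$$

The critical values of $q$ are purely imaginary. So $q$ has a holomorphic inverse on the right half-plane that sends $2\tau$ to $l_0$. Since $q(it)=i(t-t^3)$, the function $l(k)=q^{-1}(2\tau-q(k))$ is holomorphic near the segment $[0,i]$. It satisfies $l(0)=l(i)=l_0$.

On this segment, $|\operatorname{Im}q(l)|\le\frac2{3\sqrt3}$ and $\operatorname{Re}q(l)\ne0$. If $|\operatorname{Im}l|=1/\sqrt3$ at some point, then
$$|\operatorname{Im}q(l)|=\tfrac2{3\sqrt3}+\sqrt3(\operatorname{Re}l)^2 .$$
This forces $\operatorname{Re}l=0$ and hence $\operatorname{Re}q(l)=0$, a contradiction. Therefore $|\operatorname{Im}\xi|\le1+1/\sqrt3<\frac{15}8$ along the segment.

The function $\widehat f(k,l(k))$ is thus holomorphic near $[0,i]$. By Step 1 it vanishes for small real $k$, so it vanishes near $k=i$. Since $q'(i)\ne0$, this proves (A.2).

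**Step 3: Decay faster than every exponential.** Define
$$n(\alpha)=\sup_Xe^{\alpha X}\|v(X,\cdot)\|_{L^2_Y}.$$
For $\operatorname{Im}k=\frac12$ and real $l$, we have $\operatorname{Im}p\ge\frac3{16}$. So $e^{\sigma A_0}$ decays exponentially on $L^2(e^Xdy)$. By (A.1), $e^{X/2}v\in H^\infty$, and hence $n(\frac12)<\infty$. On the same set of $(k,l)$,
$$\widehat v=\frac{k+l}{q(k)+q(l)-2\tau}\,\widehat f=\sum_{j\in\{0,+,-\}}\frac{c_j(l)}{k-k_j(l)}\,\widehat f,\qquad c_j=\frac{k_j+l}{q'(k_j)} .$$
We have $|q'(k_j)|\ge1+\frac34k_0^2$, and $\langle k_0\rangle$ is comparable to $\langle l\rangle$. Thus $|c_j|\lesssim\langle l\rangle^{-1}$, with constants depending on $\tau$.

Let $v^\sharp$ and $f^\sharp$ denote Fourier transforms in $Y$ only. Inverting in $k$, we obtain for $\alpha=\frac12$
$$v^\sharp(X,l)=i\sum_{\operatorname{Im}k_j>\alpha}c_j\int_{-\infty}^Xe^{ik_j(X-X')}f^\sharp(X',l)\,dX'-i\sum_{\operatorname{Im}k_j\le\alpha}c_j\int_X^\infty e^{ik_j(X-X')}f^\sharp(X',l)\,dX' .\tag{A.3}$$
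In every integral, $|e^{ik_j(X-X')}|\le e^{-\alpha(X-X')}$. So whenever (A.3) holds, Minkowski's inequality gives
$$n(\alpha)\lesssim\int e^{\alpha X}\|f(X,\cdot)\|_{L^2_Y}\,dX .\tag{A.4}$$

Suppose that (A.3) holds and $n(\alpha)<\infty$ for some $\alpha\ge\frac12$. Since $V\lesssim e^{-|X|-|Y|}$, the function $\widehat f$ is holomorphic for $0<\operatorname{Im}k<\alpha+1$ and $|\operatorname{Im}l|<1$. The real $l$ with $\operatorname{Im}k_+(l)<\alpha+1$ form an interval containing $l_0$. By (A.2) and analyticity, $\widehat f(k_+(l),l)=0$ on this whole interval.

For such $l$, the two forms of the term $j=+$ in (A.3) agree, because their difference is a multiple of $\widehat f(k_+(l),l)$. So (A.3) holds with $\alpha+\frac12$ in place of $\alpha$, and (A.4) gives $n(\alpha+\frac12)<\infty$. By induction, (A.3) holds and $n(\alpha)<\infty$ for arbitrarily large $\alpha$.

**Step 4: Unique continuation.** We have $e^{\alpha X}\|f(X,\cdot)\|_{L^2_Y}\lesssim e^{-|X|}n(\alpha)$, uniformly in $\alpha$. Fix a large $l_1$. In (A.3), the frequencies $|l|>l_1$ contribute at most $Cn(\alpha)/l_1$ to $n(\alpha)$, by the bound on $c_j$.

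Now take $\alpha$ so large that $\operatorname{Im}k_j\le\alpha/2$ for all $j$ and all $|l|\le l_1$. For these frequencies only the second sum is present. Their contribution is at most
$$Cn(\alpha)\int_X^\infty e^{-\alpha(X'-X)/2}\,dX'\lesssim\frac{n(\alpha)}\alpha .$$
Thus $n(\alpha)\le C(l_1^{-1}+\alpha^{-1})\,n(\alpha)$, with $C$ independent of $l_1$ and $\alpha$. It follows that $v=0$. This completes the proof of Proposition 3.2. ∎

## Appendix B. Bounds for the Rate Constant

We prove Proposition 2.1. The bound $c<2$ is immediate from the definition.

For the lower bound, set
$$h(z)=\int Q(y_1,z)\,dy_1,\qquad\nu(z)=-\frac d{dz}\int Q^3(y_1,z)\,dy_1 .$$
By (K2), $\nu$ is odd and positive for $z>0$. The equation for $Q$ gives $(1-\partial_z^2)h'=-\nu$, and $g_Q=zh'$. With $\varrho=1+\xi^2$, we therefore have $|\widehat{g_Q}|=|(\widehat\nu/\varrho)'|$.

Expand the square and integrate the cross term by parts. This gives
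$$\int\Big(\frac2\varrho-\frac54\Big)|\widehat{g_Q}|^2=\int\Big(\frac2{\varrho^3}-\frac5{4\varrho^2}\Big)|\widehat\nu\,'|^2+\int\Big(\frac{24}{\varrho^5}-\frac{30}{\varrho^4}+\frac{15}{2\varrho^3}\Big)|\widehat\nu|^2 .$$
With the convention $\widehat f=\int e^{-iz\xi}f\,dz$, the two multipliers on the right are the Fourier transforms of
$$K_1(z)=\tfrac1{16}(1+|z|+2z^2)e^{-|z|}\qquad\text{and}\qquad K_2(z)=\tfrac1{32}z^4e^{-|z|}.$$
Since $z\nu$ is even and $\nu$ is odd, the right side equals
$$4\pi\iint_{z,z'>0}\Big\{zz'\big[K_1(d)+K_1(r)\big]+K_2(d)-K_2(r)\Big\}\nu(z)\nu(z')\,dz\,dz',$$
where $d=|z-z'|$ and $r=z+z'$.

We have $zz'=\frac14(r^2-d^2)$ and $K_1(z)>\frac18z^2e^{-|z|}$. The expression in braces is therefore larger than
$$\tfrac1{32}\Big[(r^2-d^2)\big(d^2e^{-d}+r^2e^{-r}\big)+d^4e^{-d}-r^4e^{-r}\Big]=\tfrac1{32}\,d^2r^2\big(e^{-d}-e^{-r}\big)\ge0 .$$
Hence $c>\frac54$. ∎
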